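\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\seq}[1]{\langle #1\rangle}
\def\G{\Gamma}

\title{Distance-regular Cayley graphs of almost all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E30}
\keywords{Cayley graph; Distance-regular graph; Semiregular automorphism}

\begin{abstract}
We prove that for almost all $n$, every distance-regular Cayley graph on $n$ vertices, over any group and of any valency, is a cycle, a complete or complete multipartite graph, an antipodal graph with diameter $3$, the incidence graph of a symmetric design, or an antipodal bipartite graph with diameter $4$. In particular, for almost all $n$ the only primitive one is the complete graph. The main ingredient is a theorem on distance-regular graphs that have a semiregular automorphism with few orbits: these have diameter at most $6$, and at most $2$ if they are primitive. We also settle the cases that were left open in the classifications over dihedral and dicyclic groups.
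\end{abstract}

\maketitle

\section{Introduction}

Which distance-regular graphs are Cayley graphs is a question raised by Miklavi\v{c} and Poto\v{c}nik \cite{MP2}; see also \cite[Problem 71]{DKT}. It has been approached by restricting the group, for example to cyclic \cite{MP1}, dihedral \cite{MP2}, dicyclic \cite{HDL}, or certain abelian groups \cite{MS,ZHL}. It has also been approached by restricting the graph, to least eigenvalue $-2$ \cite{ADJ} or to small valency \cite{DJ}.

In this paper the group and the valency are both arbitrary, and we discard only a set of orders of density zero. Our main result, Theorem \ref{thm:main}, is that for almost all $n$, a distance-regular Cayley graph on $n$ vertices is a cycle, a complete or complete multipartite graph, an antipodal or bipartite graph with diameter $3$, or an antipodal bipartite graph with diameter $4$. So for almost all $n$, no group of order $n$ carries a primitive strongly regular graph, or a primitive distance-regular graph of any larger diameter. This is a combinatorial analogue of the theorem of Cameron, Neumann, and Teague \cite{CNT} that for almost all $n$, the only primitive permutation groups of degree $n$ are the symmetric and alternating groups.

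The full classification remains open. We do not decide which graphs with diameter $3$ or $4$ of the listed types are Cayley graphs. Moreover, the discarded orders necessarily include those of the Paley graphs, the Hamming graphs, and the forms graphs.

Section \ref{sec:pre} collects the facts on distance-regular graphs that we need. In Section \ref{sec:semi}, we show that an element of a semiregular cyclic group that moves some vertex only a short distance has small order. This takes the place of Schur's multiplier theorem, which is not available for nonabelian groups. In Section \ref{sec:few}, we use it to prove Theorem \ref{thm:few}: a distance-regular graph with a semiregular automorphism with few orbits has diameter at most $6$, and if it is not bipartite, then it is complete, strongly regular, or antipodal with diameter $3$. This theorem does not require the graph to be a Cayley graph, or even vertex-transitive. In Section \ref{sec:almost}, we derive the main result from it. That is the only section in which the classification of finite simple groups is used.

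The last section concerns dihedral and dicyclic groups, where one family of graphs with diameter $3$ was left undecided in each of \cite{MP2} and \cite{HDL}. We show that these families are empty, which completes both classifications for all orders.

\section{Preliminaries}\label{sec:pre}

We use the notation of \cite{BCN}. Let $\G$ be a distance-regular graph with $n$ vertices, valency $k\geq 3$, diameter $d$, distance function $\partial$, and intersection numbers $a_i,b_i,c_i$. Each vertex has $k_i$ vertices at distance $i$, where $k_{i+1}=k_ib_i/c_{i+1}$. The distance-$i$ matrix is $A_i=v_i(A)$, where $A$ is the adjacency matrix and $v_i$ is a polynomial. The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $c_i\leq b_j$ if $i+j\leq d$ \cite[Prop.~4.1.6]{BCN}. Pyber \cite{Pyber} showed that
\begin{equation}\label{eq:pyber}
d\leq 5\log_2 n .
\end{equation}
If $d\geq3$, then $c_2\leq b_1$, so $k_2\geq k$. In that case also $b_1>k/3$, because two nonadjacent vertices in a neighborhood give $2a_1-(c_2-1)\leq k-2$.

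For a finite group $G$ and an inverse-closed subset $S$ not containing the identity, $\Cay(G,S)$ is the graph on $G$ in which $g\sim h$ whenever $gh^{-1}\in S$. Each subgroup of $G$ acts semiregularly on this graph by right multiplication. An automorphism is called semiregular if all its orbits have the same length. The number of divisors of $n$ is denoted by $\tau(n)$. A statement holds for almost all $n$ if it fails for only $o(X)$ integers $n\leq X$.

\subsection{Eigenvalues}

Let $k=\theta_0>\theta_1>\dots>\theta_d$ be the eigenvalues of $\G$. Let $\theta\neq k$ be one of them, with multiplicity $m(\theta)$ and standard sequence $u_i=v_i(\theta)/k_i$. We recall the following from \cite[Sec.~4.1]{BCN}. There are unit vectors $\hat x$, one for each vertex $x$, such that $\seq{\hat x,\hat y}=u_{\partial(x,y)}$ and $\sum_{y\sim x}\hat y=\theta\hat x$. We have $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$, and so
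\begin{equation}\label{eq:u}
u_1=\frac{\theta}{k},\qquad u_2=\frac{\theta^2-a_1\theta-k}{kb_1}.
\end{equation}
Further,
\begin{equation}\label{eq:mult}
m(\theta)=\frac{n}{\sum_i k_iu_i^2}\qquad\text{and}\qquad \sum_j m(\theta_j)\theta_j^2=nk .
\end{equation}
For $\theta=\theta_1$, the standard sequence is decreasing and $u_d<0$. We write $\varepsilon=1-u_1$. By the triangle inequality, $\|\hat x-\hat y\|^2\leq 2\varepsilon\,\partial(x,y)^2$, that is,
\begin{equation}\label{eq:triangle}
1-u_i\leq i^2\varepsilon .
\end{equation}

Godsil's bound \cite{Godsil}, \cite[Thm.~5.3.2]{BCN} implies that
\begin{equation}\label{eq:godsil}
m(\theta)\geq\sqrt{k}\qquad\text{if } d\geq3 \text{ and }\theta\neq\pm k .
\end{equation}
If $d\geq 2j+2$, then $\G$ contains two disjoint balls of radius $j$ with no edges between them. Interlacing therefore gives
\begin{equation}\label{eq:balls}
\theta_1\geq a_j\quad\text{and}\quad\theta_1\geq\sqrt{b_{j-1}c_j}\qquad\text{if } d\geq 2j+2,\ j\geq 1 .
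\end{equation}

\subsection{Imprimitive graphs}\label{sec:imprimitive}

The graph $\G$ is primitive if its distance-$i$ graph is connected for $i=1,\dots,d$. Otherwise it is bipartite or antipodal \cite[Thm.~4.2.1]{BCN}. If $\G$ is bipartite and $d\geq 3$, then its halved graphs are non-bipartite distance-regular graphs with valency $k_2$ and diameter $\lfloor d/2\rfloor$. They are primitive unless $d$ is even and $\G$ is antipodal \cite[Sec.~4.2]{BCN}. The imprimitive graphs with diameter $2$ are the complete multipartite graphs. The bipartite graphs with diameter $3$ are the incidence graphs of symmetric designs.

\subsection{Large cliques}\label{sec:cliques}

We need three results on cliques, which we combine as Pyber and Skresanov do in \cite{PS}. Let $d\geq2$. First, a clique has at most $1+k/|\theta_d|$ vertices (the Delsarte bound). Second, if $a_1^2\geq 4kc_2$, then $\G$ has a clique with at least $a_1/2$ vertices; this is a consequence of a result of Metsch, see \cite[Sec.~2.1]{PS}. Third, Koolen and Bang \cite{KB} showed that if $a_1>\lceil|\theta_d|\rceil^2c_2$, then $\G$ is geometric. This means that there is a family of cliques, called lines, that attain the Delsarte bound, such that every edge is on exactly one line. Each vertex is then on $|\theta_d|$ lines.

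\subsection{A local inequality}

The next lemma comes from the Gram matrix of a neighborhood, in the manner of Terwilliger \cite{Ter}.

\begin{lem}\label{lem:local}
For every eigenvalue $\theta\neq k$ and $1\leq i<d$,
$$a_ib_i(u_i-u_{i+1})^2+c_ib_i(u_{i-1}-u_{i+1})^2\leq 8i^2\varepsilon^2(a_1+1)k .$$
\end{lem}

\begin{proof}
Let $\partial(x,y)=i$, and let $B$ be the adjacency matrix of the neighborhood of $y$. For $p\sim y$, let $f(p)$ be $u_{\partial(x,p)}$ minus the average of these $k$ numbers. Put $w=\sum_p f(p)\hat p$. Because $f$ sums to zero,
$$\|w\|^2=(1-u_2)\|f\|^2+(u_1-u_2)f^\top Bf\leq 4\varepsilon(a_1+1)\|f\|^2,$$
where we used \eqref{eq:triangle}. For the same reason, $\seq{\hat y,w}=0$ and $\seq{\hat x,w}=\|f\|^2$. Hence $\|f\|^4\leq\|\hat x-\hat y\|^2\|w\|^2\leq 8i^2\varepsilon^2(a_1+1)\|f\|^2$. Finally, $k\|f\|^2$ is the sum of $(f(p)-f(q))^2$ over all unordered pairs $\{p,q\}$, which is at least the left hand side of the stated inequality.
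\end{proof}

\section{Semiregular automorphisms}\label{sec:semi}

Let $C$ be a cyclic group of order $N$ that acts semiregularly on $\G$. Let $x_1,\dots,x_r$ represent its orbits, so that $n=rN$. Because $C$ is abelian, the distance $\partial(x,gx)$ depends only on $g\in C$ and on the orbit of $x$. We put
$$\alpha_i(g)=|\{a: \partial(x_a,gx_a)=i\}| .$$

For a character $\chi$ of $C$, the functions $f$ on the vertices with $f(gx)=\chi(g)f(x)$ form a space of dimension $r$. On this space $A$ acts as the Hermitian matrix $M(\chi)$ with entries $M(\chi)_{ab}=\sum\chi(g)$, where the sum is over all $g$ with $gx_b\sim x_a$. Let $\mu_\theta(\chi)$ be the multiplicity of $\theta$ as an eigenvalue of $M(\chi)$. The trace of $A_i$ on this space equals
\begin{equation}\label{eq:trace}
\sum_\theta\mu_\theta(\chi)v_i(\theta)=\sum_{g\in C}\alpha_i(g)\chi(g).
\end{equation}
This is a form of the trace method of Higman and Benson \cite{Benson}, which is applied to Cayley graphs in \cite{DJ}.

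\begin{lem}\label{lem:order}
If $g\in C$ has order $\ell$ and $\alpha_i(g)>0$, then $\varphi(\ell)\leq (d+1)^2rk_i$. If all eigenvalues of $\G$ are rational, then $\alpha_i(g)$ depends only on $i$ and the order of $g$.
\end{lem}

\begin{proof}
Inverting \eqref{eq:trace} gives $\alpha_i=\sum_\theta v_i(\theta)f_\theta$, where $f_\theta=\frac1N\sum_\chi\mu_\theta(\chi)\overline{\chi}$. Identify $U=(\mathbb{Z}/N\mathbb{Z})^*$ with the Galois group of $\mathbb{Q}(\zeta_N)$, and let $U_\theta$ be the subgroup that fixes $\mathbb{Q}(\theta)\cap\mathbb{Q}(\zeta_N)$. All conjugates of $\theta$ are eigenvalues, so $U_\theta$ has index at most $d+1$. Each $t\in U_\theta$ extends to a field automorphism that fixes $\theta$ and maps $M(\chi)$ to $M(\chi^t)$. Hence $\mu_\theta(\chi^t)=\mu_\theta(\chi)$, and so $f_\theta(h^t)=f_\theta(h)$ for all $h\in C$. If all eigenvalues are rational, then $U_\theta=U$ for all $\theta$, and the second claim follows.

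In general, it follows that the function $F(t)=\alpha_i(g^t)$ on $U$ is a linear combination of at most $(d+1)^2$ characters of $U$. We now use the uncertainty principle \cite{DS}. If $F$ is nonzero at $s$ points, then each coefficient in this combination has absolute value at most $s\max|F|/|U|$. Because $F(1)\neq 0$, this gives $s\geq |U|/(d+1)^2$. The map $t\mapsto g^t$ takes each generator of $\seq{g}$ equally often. So $\alpha_i$ is nonzero on at least $\varphi(\ell)/(d+1)^2$ elements of $C$. On the other hand, $\sum_h\alpha_i(h)\leq rk_i$ by semiregularity.
\end{proof}

As a first consequence, a large prime divisor of $N$ forces a large valency.

\begin{lem}\label{lem:valency}
If $p$ is a prime divisor of $N$, then $p-1\leq (d+1)^2rk^{2r}$.
\end{lem}

\begin{proof}
Because $\G$ is connected, we can choose $x_1,\dots,x_r$ so that they induce a connected subgraph. Let $H$ be generated by the elements $g$ with $gx_b\sim x_a$ for some $a$ and $b$. The union of the sets $Hx_a$ is closed under adjacency, so $H=C$. Hence one of these elements $g$ has order divisible by $p$. It satisfies $\partial(x_1,gx_1)\leq 2r-1$, and we apply Lemma \ref{lem:order}.
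\end{proof}

\section{Distance-regular graphs with few orbits}\label{sec:few}

In this section we consider a sequence of \emph{non-bipartite} distance-regular graphs $\G$ with $d\geq 3$ and $k\to\infty$. Each of them has a semiregular cyclic group $C$ with $r$ orbits, and we assume that
\begin{equation}\label{eq:hyp}
r\,\tau(n)\log_2 n=k^{o(1)} .
\end{equation}
We will show that some member of the sequence is antipodal with diameter $3$.

We write $f\lesssim g$ if $f\leq k^{o(1)}g$, and $f\ll g$ if $f\leq k^{-\eta}g$ for some constant $\eta>0$. Thus $r\lesssim1$ and $\tau(n)\lesssim1$, and also $d\lesssim1$ by \eqref{eq:pyber}. We may pass to subsequences, and so we may assume for any two given quantities that $f\ll g$ or $f\gtrsim g$.

\begin{lem}\label{lem:subgroup}
Let $i\in\{1,2\}$, let $x$ be a vertex, and let $R\subseteq C$ be such that $\partial(x,gx)\leq i$ for all $g\in R$. Then $C$ has a subgroup $H$ with $|H|\lesssim k_i$ and $|R\cap H|\gtrsim|R|$.
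\end{lem}

\begin{proof}
Recall that $k\leq k_2$, and that $\ell\leq\varphi(\ell)\log_2(2\ell)$ for all $\ell$. By Lemma \ref{lem:order}, each element of $R$ therefore generates a subgroup of order $\lesssim k_i$. The cyclic group $C$ has at most $\tau(n)$ subgroups, so one of these subgroups is generated by at least $|R|/\tau(n)$ elements of $R$.
\end{proof}

\subsection{Small $c_2$}

We first show that $c_2\ll k$ is impossible. There are two cases, depending on $a_1$.

\begin{prop}\label{prop:geometric}
It is impossible that $c_2\ll k$ and $a_1\gtrsim k$.
\end{prop}

\begin{proof}
Suppose that both hold. By Section \ref{sec:cliques}, $\G$ has a clique of size at least $a_1/2$, so $t=|\theta_d|$ satisfies $t\lesssim1$, and then $\G$ is geometric. The lines have $s+1$ vertices, where $s=k/t\gtrsim k$, and each vertex is on $t$ lines.

The lines are the only cliques of size $s+1$. Indeed, such a clique meets some line $L$ in at least $s/t>c_2$ vertices, whereas a vertex outside the maximal clique $L$ has at most $c_2$ neighbors in it. Consequently, $C$ permutes the lines.

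Let $L$ be a line, with stabilizer $C_L$. There are a vertex $x$ and a set $R\subseteq C$ with $Rx\subseteq L$ and $|R|\geq s/r\gtrsim k$. If $g\notin C_L$, then $|R\cap gR|\leq|L\cap gL|\leq 1$, and equality requires that $gx\sim x$. This holds for at most $k$ elements $g$. Hence
$$|R|^2=\sum_{g\in C}|R\cap gR|\leq |C_L|\,|R|+k ,$$
and so $|C_L|\gtrsim k$.

The group $C_L$ acts semiregularly on $L$, so its order divides $s+1$. Because $C$ is cyclic, all groups $C_L$ are contained in the subgroup $H$ of order $\gcd(N,s+1)$. It follows that each line meets $\lesssim1$ orbits of $H$. Hence the neighbors of a vertex lie in $\lesssim1$ orbits of $H$, and these orbits are the same for all vertices in one $H$-orbit. So the vertices at distance $2$ from a given vertex also lie in $\lesssim1$ orbits of $H$. This gives $k_2\lesssim|H|\lesssim k$. But $k_2=kb_1/c_2\gg k$, a contradiction.
\end{proof}

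\begin{prop}\label{prop:sparse}
It is impossible that $c_2\ll k$ and $a_1\ll k$.
\end{prop}

\begin{proof}
Suppose that both hold. We proceed in four steps.

\emph{Step 1: there is an eigenvalue $\theta\leq -k/(2r)$.} The matrix $M(1)$ has order $r$ and has $k$ as an eigenvalue, so it suffices to show that $\tr M(1)\leq k/2$. If this is false, then some vertex $x$ has at least $k/(2r)$ neighbors in its own orbit. By Lemma \ref{lem:subgroup}, there are a subgroup $H$ with $|H|\lesssim k$ and a set $R\subseteq H$ with $|R|\gtrsim k$ such that $gx\sim x$ for all $g\in R$. The $|R|^2$ walks $x\sim gx\sim gg'x$, with $g,g'\in R$, all end in $Hx$. Therefore
$$k^2\lesssim|R|^2\leq k+|H|\max(a_1,c_2)\ll k^2,$$
a contradiction.

\emph{Step 2: $k-b_2\ll k$.} Let $(u_i)$ be the standard sequence of $\theta$. By \eqref{eq:u}, $u_2\gtrsim1$. The recurrence gives
$$-b_2u_3=(a_2-\theta)u_2+c_2u_1\geq|\theta|u_2-c_2\gtrsim k .$$
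So $u_3<0$, and $b_2\gtrsim k$ because $|u_3|\leq1$. Now Lemma \ref{lem:local}, with $i=2$, shows that $a_2\lesssim a_1+1$. Hence $k-b_2=a_2+c_2\ll k$.

\emph{Step 3: $c_3\gtrsim k$.} Let $x$ be a vertex. It has a neighbor $y$ whose orbit contains at least $k/r$ neighbors of $x$. If $gy\sim x$, then $\partial(y,gy)\leq2$. By Lemma \ref{lem:subgroup}, there are a subgroup $H$ with $|H|\lesssim k_2$ and a set $R\subseteq H$ with $|R|\gtrsim k$ such that $gy\sim x$ for all $g\in R$. This gives $|R|^3\gtrsim k^3$ walks
$$x\sim g_1y\sim g_1g_2^{-1}x\sim g_1g_2^{-1}g_3y\qquad(g_1,g_2,g_3\in R),$$
which all end in $Hy$. Among all walks of length $3$ from $x$, only $k^3-kb_1b_2\ll k^3$ are not geodesics, by Step 2. Each vertex at distance $3$ from $x$ is the end of $c_2c_3$ geodesics. Therefore $k^3\lesssim|H|c_2c_3\lesssim k_2c_2c_3\leq k^2c_3$.

\emph{Step 4: $d\leq7$.} Suppose that $d\geq8$. Then $\theta_1\geq\sqrt{b_2c_3}\gtrsim k$ by \eqref{eq:balls}. Let $(u_i')$ be the standard sequence of $\theta_1$, and let $\varepsilon'=1-u_1'$. By \eqref{eq:u}, $u_2'\gtrsim1$. The sequence is decreasing, and
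$$b_2(u_2'-u_3')=c_2(u_1'-u_2')+k\varepsilon'u_2' ,$$
so $u_2'-u_4'\geq u_2'-u_3'\geq\varepsilon'u_2'$. Now Lemma \ref{lem:local}, with $i=3$, gives $c_3b_3\lesssim(a_1+1)k\ll k^2$. This contradicts $b_3\geq c_3\gtrsim k$.

To finish the proof, note that $k_{i+1}/k_i\leq k/c_3\lesssim1$ for $i\geq2$. By Step 4, it follows that $n\lesssim k_2$. The eigenvalue $\theta$ of Step 1 thus has multiplicity $m(\theta)\leq n/(k_2u_2^2)\lesssim1$, by \eqref{eq:mult}. Since $\G$ is not bipartite, $\theta\neq-k$, and this contradicts \eqref{eq:godsil}.
\end{proof}

\subsection{Large $c_2$}

We may now assume that $c_2\gtrsim k$. Then $k_{i+1}/k_i\leq k/c_2\lesssim1$ for $i\geq1$, so a ball of any fixed radius has $\lesssim k$ vertices. The group is not needed in the remaining two propositions. Related results, with constant factors in place of our $k^{o(1)}$, were obtained by Park, Koolen, and Markowsky \cite{PKM} and by Koolen and Park \cite{KP}. The first proof is an approximate version of the argument behind Godsil's bound.

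\begin{prop}\label{prop:five}
We have $d\leq5$, and hence $n\lesssim k$.
\end{prop}

\begin{proof}
Suppose that $d\geq6$, and consider the vectors $\hat x$ and the standard sequence of $\theta_1$. By \eqref{eq:balls}, $\theta_1\geq\sqrt{b_1c_2}\gtrsim k$. Since $u_d<0$, it follows from \eqref{eq:triangle} that $1-u_2\geq\varepsilon>1/d^2\gtrsim1$.

Fix a vertex $z$. Let $B$ be the adjacency matrix of the ball of radius $3$ around $z$, and let $Y$ be the matrix whose rows are the vectors $\hat w$, for $w$ in this ball. Then $\tr B^2\lesssim k^2$ and $\|Y\|_F^2\lesssim k$, where $\|\cdot\|_F$ is the Frobenius norm. For $p\sim z$, row $p$ of $B^2Y$ equals $\theta_1^2\hat p$.

Let $j=\lceil k^{1/3}\rceil$. By splitting off the $j$ largest eigenvalues, we write $B^2=B'+B''$, where $B'$ has rank at most $j$ and $B''$ has operator norm at most $(\tr B^2)/j\lesssim k^2/j$. Let $W$ be the row space of $B'Y$. The sum over all $p\sim z$ of the squared distances from $\hat p$ to $W$ is at most
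$$\theta_1^{-4}\|B''Y\|_F^2\lesssim k/j^2\leq k^{1/3}.$$
Let $Q$ be the Gram matrix of the $k$ vectors $\hat p$, and let $Q'$ be the Gram matrix of their projections onto $W$. Then $Q-Q'$ is positive semidefinite, so $\|Q-Q'\|_F\leq\tr(Q-Q')\lesssim k^{1/3}$.

Apply the polynomial $(t-u_1)(t-u_2)$ to each entry of $Q$ and $Q'$, and call the results $T$ and $T'$. All entries of $Q$ and $Q'$ are in $[-1,1]$, so $\|T-T'\|_F\lesssim k^{1/3}$. However, $T=(1-u_1)(1-u_2)I$, whereas $T'$ has rank at most $(j+1)^2\leq k/2$. Therefore $\|T-T'\|_F\geq\varepsilon^2\sqrt{k/2}\gtrsim k^{1/2}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:three}
We have $d=3$, and $\G$ is antipodal.
\end{prop}

\begin{proof}
Let $\lambda=\max_{j\geq1}|\theta_j|$. Since $\G$ is not bipartite, \eqref{eq:mult} and \eqref{eq:godsil} give $\lambda^2\leq n\sqrt k$, so $\lambda\lesssim k^{3/4}$. From $nka_1=\tr A^3\geq k^3-\lambda nk$, we obtain that $a_1\gtrsim k$. Thus $\theta_1<a_1$, and $d=3$ by \eqref{eq:balls}.

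The entries of $A^2$ at pairs of vertices at distance $3$ are zero. This means that
$$k^2+\sum_{j\geq1}m(\theta_j)\theta_j^2\,u_3(\theta_j)=0 .$$
By \eqref{eq:mult}, some eigenvalue $\theta\neq k$ therefore has $u_3\leq-k/n$, and so $u_3^2\gtrsim1$. For this eigenvalue, $|u_1|\lesssim k^{-1/4}$ and $|u_2|\lesssim k^{-1/4}$ by \eqref{eq:u}. The identity $A_3^2=\sum_ip^i_{33}A_i$ yields $u_3^2=\sum_iw_iu_i$, where the weights $w_i=p^i_{33}k_i/k_3^2$ are nonnegative with sum $1$, and $w_0=1/k_3$. Because $u_3<0$, it follows that $u_3^2\leq1/k_3+|u_1|+|u_2|$. Hence $k_3\lesssim1$.

The distance-$3$ graph is a relation in an association scheme with three classes. If it were connected, then it would have diameter at most $3$, and so $n\leq1+k_3+k_3^2+k_3^3\lesssim1$, which is false. So $\G$ is imprimitive. It is not bipartite, and hence it is antipodal.
\end{proof}

Together, these propositions give the following theorem.

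\begin{thm}\label{thm:few}
There is a constant $\delta>0$ with the following property. Let $\G$ be a distance-regular graph with $n$ vertices and valency $k\geq3$ that has a semiregular automorphism with $r$ orbits, where $r\,\tau(n)\log_2n\leq k^\delta$. Then $\G$ is one of the following.
\begin{itemize}
\item a complete graph or a strongly regular graph,
\item an antipodal graph with diameter $3$,
\item a bipartite graph with diameter at most $5$,
\item an antipodal bipartite graph with diameter $6$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that there is a non-bipartite counterexample for each $\delta=1/\nu$, with $\nu=1,2,\dots$. These graphs form a sequence with $d\geq3$ and $k\geq2^\nu$ that satisfies \eqref{eq:hyp}, and none of them is antipodal with diameter $3$. This contradicts Propositions \ref{prop:geometric}--\ref{prop:three}. So some $\delta$ works for all non-bipartite graphs.

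Now let $\G$ be bipartite with $d\geq6$. A halved graph has $n/2$ vertices, valency $k_2\geq k$, and diameter at least $3$. The subgroup of index at most $2$ in $C$ that preserves it acts on it semiregularly, with at most $r$ orbits. So the halved graph is antipodal with diameter $3$. By Section \ref{sec:imprimitive}, $d=6$ and $\G$ is antipodal.
\end{proof}

The hypothesis holds for all large Paley graphs of prime order ($r=1$), incidence graphs of Desarguesian projective planes ($r=2$), and Taylor and Hadamard graphs that come from Paley matrices ($r=4$). So the diameters $2$, $3$, and $4$ do occur. We do not know whether $5$ and $6$ occur infinitely often.

\section{Distance-regular Cayley graphs of almost all orders}\label{sec:almost}

In this section, $X$ tends to infinity and $L=\log X$.

\subsection{Groups of almost all orders}

For almost all $n$, every group of order $n$ is close to being cyclic. Results of this kind go back to Erd\H{o}s and P\'alfy \cite{EP}. We prove the version that we need.

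\begin{lem}\label{lem:groups}
All but $o(X)$ integers $n\leq X$ have the following properties.
\begin{enumerate}[(i)]
\item $\tau(n)\leq L^2$, and $n$ has a prime divisor $p\geq\exp(\sqrt L)$.
\item Every group of order $n$ has a cyclic subgroup of odd order and index at most $L^{1/10}$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $\tau(n)$ follows from $\sum_{n\leq X}\tau(n)=O(XL)$. Let $n_y$ be the largest divisor of $n$ whose prime divisors are all at most $y$. Then
$$\sum_{n\leq X}\log n_y\leq X\sum_{p\leq y}\frac{\log p}{p-1}=O(X\log y).$$
By taking $y=\exp(\sqrt L)$, we see that only $o(X)$ integers $n\leq X$ satisfy $n=n_y$. This proves (i).

From now on, let $y=(\log L)^2$. The same estimate shows that $n_y\leq L^{1/10}$, with $o(X)$ exceptions. We discard three more sets of integers $n\leq X$, each of size $o(X)$.
\begin{itemize}
\item The multiples of $p^2$, for a prime $p>y$.
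\item The multiples of $pq$, for primes $p$ and $q>y$ with $p\equiv1\pmod q$. By the Brun--Titchmarsh inequality, the sum of $1/p$ over the primes $p\leq X$ with $p\equiv1\pmod q$ is $O((\log L)/q)$. So there are $O(X(\log L)/y)$ such multiples.
\item The multiples of the order of a nonabelian simple group of order larger than $y$. By the classification of finite simple groups, the sum of the reciprocals of the orders of all nonabelian simple groups converges.
\end{itemize}
Let $G$ be a group whose order $n$ has not been discarded, and let $\pi$ be the set of primes larger than $y$. Each composition factor of $G$ has order at most $y$, or is cyclic of prime order. So $G$ is $\pi$-separable, and it has a Hall $\pi$-subgroup. Its order $N=n/n_y$ is odd and coprime to $\varphi(N)$, so this subgroup is cyclic.
\end{proof}

\subsection{Two sparse sets of orders}

Next, we show that the graphs in Theorem \ref{thm:few} that we wish to exclude exist for few orders only. We use that a nonzero integer of size $X^{O(1)}$ has $X^{o(1)}$ divisors.

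\begin{prop}\label{prop:srg}
Only $o(X)$ integers $n\leq X$ with $\tau(n)\leq L^2$ are the order of a primitive strongly regular graph that has a nontrivial semiregular automorphism with at most $L$ orbits.
\end{prop}

\begin{proof}
If the eigenvalues are irrational, then the graph is a conference graph, and $n$ is a sum of two squares \cite[Sec.~1.3]{BCN}. There are $o(X)$ such integers.

Otherwise, $\theta_1\geq1$ and $\theta_2\leq-2$ are integers. The absolute bound \cite[Sec.~2.3]{BCN} gives $n\leq m(m+3)/2$ for both of their multiplicities $m$. By \eqref{eq:mult}, it follows that $\theta_1,|\theta_2|=O(X^{3/4})$.

Let $\chi$ be a faithful character of the cyclic group $C$ generated by the automorphism. Then $k$ is not an eigenvalue of $M(\chi)$. By Lemma \ref{lem:order}, $\alpha_1$ is constant on the elements of any given order $\ell$, and the sum of $\chi$ over these elements is the M\"obius function of $\ell$. So \eqref{eq:trace} gives an equation
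$$\eta\,\theta_1+(r-\eta)\,\theta_2=t,$$
with integers $0\leq\eta\leq r$, $1\leq r\leq L$, and $|t|\leq r\tau(n)\leq L^3$. There are $X^{o(1)}$ such equations, and each has $O(X^{3/4})$ solutions $(\theta_1,\theta_2)$ in the above range.

Finally, $k=c_2-\theta_1\theta_2$ and $n=(k-\theta_1)(k-\theta_2)/c_2$. So $n$ is determined by $\theta_1$, $\theta_2$, and $c_2$, and $c_2$ divides the nonzero integer $\theta_1\theta_2(\theta_1+1)(\theta_2+1)$. This leaves $X^{3/4+o(1)}$ values of $n$.
\end{proof}

\begin{prop}\label{prop:six}
At most $X^{4/5+o(1)}$ integers $n\leq X$ are the order of an antipodal bipartite distance-regular graph with diameter $6$ and valency at least $3$.
\end{prop}

\begin{proof}
By \eqref{eq:balls}, \eqref{eq:mult}, and \eqref{eq:godsil}, we have $b_1c_2\leq\theta_1^2\leq n\sqrt k$. Also $kb_1/c_2=k_2\leq n$. Multiplying these inequalities gives $\sqrt k\,(k-1)^2\leq n^2$, so $k=O(X^{4/5})$. The intersection array is
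$$\{k,\,k-1,\,k-c_2,\,k-c_3,\,c_2,\,1;\ 1,\,c_2,\,c_3,\,k-c_2,\,k-1,\,k\}.$$
Here $c_2$ divides $k(k-1)$, and $c_3$ divides $k$ because the antipodal classes have size $k/c_3$. So there are $X^{o(1)}$ arrays for each $k$.
\end{proof}

We have now arrived at the main result.

\begin{thm}\label{thm:main}
For almost all $n$, every distance-regular Cayley graph on $n$ vertices is one of the following.
\begin{itemize}
\item the cycle $C_n$,
\item the complete graph $K_n$ or a complete multipartite graph,
\item an antipodal graph with diameter $3$,
\item the incidence graph of a symmetric design,
\item an antipodal bipartite graph with diameter $4$.
\end{itemize}
In particular, for almost all $n$, the only primitive distance-regular Cayley graph on $n$ vertices is $K_n$.
\end{thm}

\begin{proof}
Let $n\leq X$ be as in Lemma \ref{lem:groups}, and let $\G$ be a distance-regular Cayley graph on $n$ vertices that is not a cycle. Then $k\geq3$, and $\G$ has a semiregular cyclic group $C$ of odd order with $r\leq L^{1/10}$ orbits. The prime $p$ of Lemma \ref{lem:groups}(i) is larger than $r$, so it divides $|C|$. By Lemma \ref{lem:valency} and \eqref{eq:pyber},
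$$2r\log k\geq\sqrt L-O(\log L),$$
and so $\log k\geq L^{2/5}/3$ for large $X$. On the other hand, $r\,\tau(n)\log_2n\leq L^4$. So Theorem \ref{thm:few} applies when $X$ is large.

Suppose that $\G$ is not in the stated list. By Theorem \ref{thm:few} and Section \ref{sec:imprimitive}, there are three possibilities: $\G$ is a primitive strongly regular graph, or $\G$ is bipartite and its halved graphs are primitive strongly regular graphs, or $\G$ is antipodal and bipartite with diameter $6$. In the second case, $C$ preserves the halved graphs because it has odd order. So Proposition \ref{prop:srg} applies to $n$ or to $n/2$, or Proposition \ref{prop:six} applies to $n$. This leaves $o(X)$ values of $n$.

The last claim follows because $C_n$ is imprimitive when $n$ is composite.
\end{proof}

\section{Dihedral and dicyclic groups}\label{sec:dihedral}

Over a dihedral group, the only distance-regular Cayley graphs are cycles, complete graphs, complete multipartite graphs, and bipartite graphs with diameter $3$ \cite{MP2}. Over a dicyclic group, the only ones are complete graphs, complete multipartite graphs, and non-antipodal bipartite graphs with diameter $3$ \cite{HDL}. Both papers leave open whether there is a non-antipodal bipartite example with diameter $3$ whose connection set meets the cyclic subgroup of index $2$.

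In the dihedral case, such an example would yield a nontrivial difference set in a dihedral group, and these are conjectured not to exist; see \cite{LMW}. We do not prove that conjecture. We avoid it by using that the connection set is inverse-closed, in a divisibility argument of the kind introduced by Turyn \cite{Turyn}.

Let $p$ be a prime, and let $\mathcal O$ be the ring of integers of a finite unramified extension of $\mathbb{Q}_p$. We normalize valuations so that $p$ has valuation $1$.

\begin{lem}\label{lem:padic}
Let $P$ be a cyclic group of order $p^e$, with $e\geq1$, and let $Z\in\mathcal O[P]$. For $0\leq j\leq e$, let $\chi_j$ be a character of $P$ of order $p^j$, and let $z_j=\chi_j(Z)$. Let $s\geq0$ be an integer, and suppose that each of $z_1,\dots,z_e$ is zero or has valuation $s$.
\begin{enumerate}[(i)]
\item If $e\leq s$ or $z_1=0$, then $p^e$ divides $z_0$.
\item If $e>s$ and also $z_0$ is zero or has valuation $s$, then $z_0=0$ if and only if $z_1=0$.
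\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta_j$ be a primitive $p^j$-th root of unity, and let $\Tr_j$ be the trace from $\mathcal O[\zeta_j]$ to $\mathcal O$. Its image lies in $p^{j-1}\mathcal O$. By Fourier inversion,
\begin{equation}\label{eq:inversion}
z_0+\sum_{j=1}^e\Tr_j\big(z_j\chi_j(g)^{-1}\big)\equiv0\pmod{p^e}\qquad\text{for all } g\in P .
\end{equation}
The $j$-th term of the sum is divisible by $p^{s+j-1}$. This proves (i) for $e\leq s$.

Suppose that $z_1=0$. We may assume that there is a least $j\geq2$ with $z_j\neq0$. Subtracting two instances of \eqref{eq:inversion} shows that $p^{\min(e,s+j)}$ divides $\Tr_j(z_j\xi)$ whenever $\xi$ is a difference of two powers of $\zeta_j$. It therefore does so for all $\xi$ in the ideal $(1-\zeta_j)$. Because $z_j/p^s$ is a unit, we can choose $\xi$ such that $z_j\xi=p^s(1-\zeta_j)$. This element has trace $p^s\varphi(p^j)$, so $s+j-1\geq e$. Hence all terms of the sum in \eqref{eq:inversion} are divisible by $p^e$, which proves (i).

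If $e>s$, then $z_0+\Tr_1(z_1)\equiv0\pmod{p^{s+1}}$. The difference $\Tr_1(z_1)-(p-1)z_1$ has valuation larger than $s$, so $\Tr_1(z_1)$ has valuation $s$ unless $z_1=0$. This proves (ii).
\end{proof}

\begin{prop}\label{prop:indextwo}
Let $G$ be a dihedral or dicyclic group, with cyclic subgroup $C=\seq{\rho}$ of index $2$. If $\Cay(G,S)$ is a non-antipodal bipartite distance-regular graph with diameter $3$, then $S\cap C=\emptyset$.
\end{prop}

\begin{proof}
The graph has simple eigenvalues $\pm k$, and its other eigenvalues are $\pm u$, where $u=\sqrt{k-c_2}>1$. The bipartite half $H$ that contains the identity is a subgroup of index $2$ disjoint from $S$. Suppose that $H\neq C$. Let $C_0=C\cap H=\seq{\rho^2}$, let $m=|C_0|$, and choose $\sigma\in H\setminus C$. Then $S=\rho Y\cup\rho Y'\sigma$ for certain $Y,Y'\subseteq C_0$, and $\rho Y$ is inverse-closed.

In the representation of $G$ induced by a character $\chi$ of $C$, the sum of the elements of $S$ has eigenvalues $\chi(\rho Y)\pm|\chi(Y')|$, where $\chi(\rho Y)$ is real. The two characters that are trivial on $C_0$ account for the eigenvalues $k$ and $-k$. So $|Y|-|Y'|=\pm u$, and $u$ is an integer. For every nontrivial character $\chi$ of $C_0$, it follows that one of the following holds:
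\begin{itemize}
\item $\chi(Y')=0$, and $\chi(Y)/u$ is a root of unity;
\item $\chi(Y)=0$, and $\chi(Y')\overline{\chi(Y')}=u^2$.
\end{itemize}
By Galois conjugation, which of the two holds depends only on the order of $\chi$.

Call a prime critical if it divides $m$ to a higher power than it divides $u$. Let $p$ and $q$ be distinct critical primes, and let $P$ be the Sylow $p$-subgroup of $C_0$. Applying a character of order $q$ to the complement of $P$ maps $Y$ to an element of $\mathbb{Z}_p[\zeta_q][P]$, where $\zeta_q$ is a primitive $q$-th root of unity. By Lemma \ref{lem:padic}(ii), $Y$ vanishes at the characters of order $q$ if and only if it vanishes at those of order $pq$. The same holds with $p$ and $q$ interchanged. Consequently, one of the sets $Y$ and $Y'$, call it $Z$, vanishes at the characters of order $p$ for \emph{every} critical prime $p$.

Now let $p$ be any prime divisor of $m$, and project $Z$ onto the Sylow $p$-subgroup of $C_0$. A cyclotomic field of $p$-power conductor has only one prime above $p$. So for each nontrivial character $\chi$ of $p$-power order, $\chi(Z)$ is zero or has the same valuation as $u$. By Lemma \ref{lem:padic}(i), the $p$-part of $m$ divides $|Z|$. Hence $m$ divides $|Z|$, so $Z=\emptyset$ or $Z=C_0$.

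The other one of the two sets then has size $u$ or $m-u$, and its value at every nontrivial character has modulus $u$. By Parseval's identity, $u(m-u)=(m-1)u^2$. So $u=1$, a contradiction. Therefore $H=C$.
\end{proof}

Let $G$ be dihedral, and let $\sigma$ be a reflection. If $S=D\sigma$ with $D\subseteq C$, then $\Cay(G,S)$ is the incidence graph of the development of $D$. If instead $G$ is dicyclic, with involution $z$, then $g^{-1}=zg$ for all $g\notin C$. So $S\cap C=\emptyset$ implies that $zS=S$. Then two vertices have the same neighbors, which is impossible for diameter $3$. Finally, an antipodal bipartite graph with diameter $3$ is a complete bipartite graph minus a perfect matching. The two classifications thus take the following final form.

\begin{thm}\label{thm:dihedral}
Let $\G=\Cay(G,S)$ be distance-regular. If $G$ is dicyclic, then $\G$ is complete or complete multipartite. If $G$ is dihedral, then $\G$ is one of the following.
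\begin{itemize}
\item a cycle, a complete graph, or a complete multipartite graph,
\item a complete bipartite graph minus a perfect matching,
\item the incidence graph of a symmetric design, with $S=D\sigma$ for a reflection $\sigma$ and a difference set $D$ in the cyclic group of rotations.
\end{itemize}
\end{thm}

\end{document}
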